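\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Anomalous invasion speeds in parabolic systems without a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the speed at which steep initial data spread in block triangular parabolic systems. The blocks can be arbitrary in number and order, can oscillate, and can compete with each other. No comparison principle is assumed. Under a sign condition on the nonlinearity and a gap condition, which is automatic for KPP systems, no solution is faster than the largest of the speeds of the blocks and of the relevant double roots. These roots are singled out by an explicit inequality. A nondegenerate largest speed $S$ is selected by an open set of data, which is dense for a large class of skew products and contains all positive data for KPP systems. In the anomalous regime we give conditions under which the front lies at $St+O(1)$ and converges to a steady or modulated profile. We also show that an arbitrarily weak feedback, which leaves the linearization unchanged, can make every solution slower than a relevant double root.
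\end{abstract}

\section{Introduction}

The subject of this article is the speed of invasion in systems of the form
\be\label{eq:main}
\partial_tu_j=P_j(\partial_x)u_j+\sum_{i\prec j}B_{ji}u_i+f_j(u),\qquad
f_j(u)=H_j(u)u_j+\sum_{i\prec j}G_{ji}(u)u_i .
\ee
Here $x\in\R$, $j=1,\dots,N$, the block $u_j$ takes values in $\C^{n_j}$, the $B_{ji}$ are constant matrices, and $\prec$ is a strict partial order. If $i\prec j$, then $i$ is an \emph{ancestor} of $j$ and $j$ is a \emph{descendant} of $i$. We say that $i$ \emph{feeds} $j$ if a chain of nonzero matrices $B$ leads from $i$ to $j$. The linearization at zero has a block triangular symbol $\cP(\nu)$. The coefficients $H_j$ and $G_{ji}$ may depend on all blocks.

The prototype is Holzer's system \cite{holzer14,holzer16},
\be\label{eq:holzer}
u_t=du_{xx}+\alpha u(1-u)+\beta v,\qquad v_t=v_{xx}+v(1-v).
\ee
For some parameters $u$ invades faster than either component would alone. This \emph{anomalous} speed comes from a pinched double root that pairs a mode of $v$ with a mode of $u$. For other parameters such a root exists but does not affect the nonlinear speed. The two kinds of root are called relevant and irrelevant. Three of the questions left open in \cite{holzer16} are which roots matter when there are many blocks, what happens when $v$ depends on $u$, and what can be proved without a comparison principle. We treat all three.

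The \emph{decay rate} of an exponent $\nu$ is $\eta=-\Re\nu$. Put
\[ \ell_j(\eta)=\max\{\Re\lambda:\ \lambda\in\mathrm{spec}\,P_j(-\eta+\ii\zeta),\ \zeta\in\R\},\qquad s_j=\inf_{\eta>0}\ell_j(\eta)/\eta .\]
Let $\Omega$ be the whole complex state space, its real subspace, or the cone of nonnegative vectors. We assume the following throughout.
\begin{itemize}
\item[(H1)] $P_j$ is a matrix polynomial of degree $2m_j\ge2$ with leading coefficient $(-1)^{m_j+1}D_j$, where the eigenvalues of $D_j$ have positive real part. Some $\ell_j(0)$ is positive. The functions $H_j,G_{ji}$ are locally Lipschitz and are $O(|u|^{p-1})$ at $u=0$, with $p\ge2$.
\item[(H2)] Bounded $\Omega$-valued data give global $\Omega$-valued solutions, which are bounded in terms of the supremum of the data.
\item[(H3)] For each $j$ and $\eta>0$ there is an inner product on $\C^{n_j}$ such that, for all $z$, $\zeta\in\R$ and $u\in\Omega$,
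\[ \Re\langle P_j(-\eta+\ii\zeta)z,z\rangle\le\ell_j(\eta)\langle z,z\rangle,\qquad \Re\langle H_j(u)z,z\rangle\le0 .\]
\end{itemize}
A real-linear map that satisfies the last inequality for all these inner products is called \emph{dissipative}. For scalar blocks, (H3) only says that $\Re H_j\le0$. This admits Fisher-KPP, Allen-Cahn, Swift-Hohenberg and complex Ginzburg-Landau blocks.

For $c>s_j$ the \emph{window} $I_j(c)=\{\eta>0:\ell_j(\eta)<c\eta\}$ is an interval $(\eta_j^-(c),\eta_j^+(c))$. At $c=s_j$ we define $\eta_j^\pm$ as limits. Suppose that $i$ feeds $l$, and that $\lambda$ is an eigenvalue of both $P_i(\nu)$ and $P_l(\nu)$, with $\eta>0$. We call $(\lambda,\nu)$ a double root \emph{received} by $l$, with speed $s=\Re\lambda/\eta$. If $s>\max\{s_i,s_l\}$, then $\eta$ lies in neither window, and we classify the root as follows.
\begin{center}\begin{tabular}{|c|c|}\hline
position of $\eta$ & type of double root\\ \hline
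$\eta_i^+(s)\le\eta\le\eta_l^-(s)$ & relevant\\ \hline
$\eta_l^+(s)\le\eta\le\eta_i^-(s)$ & irrelevant\\ \hline
on the same side of both windows & not pinched\\ \hline
\end{tabular}\end{center}
The predicted speed is
\[ S=\sup\big(\{s_1,\dots,s_N\}\cup\{\text{speeds of the relevant double roots}\}\big).\]
For scalar blocks it is computed from the zeros of the polynomials $P_i-P_l$. Nonlinear terms can create further resonances \cite{fhs}. With $\rho_j=\min_{i\preceq j}\eta_i^+$ and $\rho=\min_j\rho_j$, these are excluded at speed $c$ by the condition
\[ \eta_i^+(c)+(p-1)\rho(c)>\eta_l^-(c)\quad\text{for all } i\prec l. \tag{$\mathrm{Gap}_c$}\]

The earlier proofs of anomalous spreading known to us use order preservation or a probabilistic representation. Weinberger, Lewis and Li \cite{wll} found the phenomenon in cooperative recursions. Biggins \cite{biggins} computed the speed of general reducible branching random walks, and Belloum and Mallein \cite{bm} located the front of a two-type branching Brownian motion. Sub- and super-solutions were used for \eqref{eq:holzer} in \cite{holzer14,holzer16} and for nonlinear couplings in \cite{fhs,fp}. Outside the order preserving class, Girardin's theory \cite{girardin} requires an irreducible linearization, and the selection theorems of \cite{as,avery} require a simple pinched double root and data close to a given front. For double roots that pair two blocks, the results in that setting concern the instability \cite{hs} or stability \cite{fhss} of particular slow fronts. See \cite{ahs} for a survey.

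To state our results, let $\X$ be the set of measurable $\Omega$-valued data for which $\sup_x(1+e^{nx})|u_0(x)|$ is finite for every $n\in\mathbb N$, with the topology of these norms. It contains the compactly supported perturbations of step functions. The \emph{selected speed} of a solution is
\[ s_{sel}=\inf\{c:\ |u(t,x)|\le Ce^{-\eta(x-ct)}\text{ for some }C,\eta>0\text{ and all }t\geq0,\ x\in\R\}.\]
The speed $S$ is nondegenerate in either of two cases.
\begin{itemize}
\item[(N1)] $S>\max s_j$, and the relevant roots of speed $S$ form a nonempty finite set $\{(\lambda_k,\nu_k)\}$, all received by one block $l$. Each $\lambda_k$ is a double eigenvalue of $\cP(\nu_k)$ with a nontrivial Jordan block, and the two eigenvalue branches through it have different $\nu$-derivatives. We write $i$ for the feeding block of the root under consideration.
\item[(N2)] $S=s_i>s_j$ for all $j\ne i$. Near some $\nu_*$ with $\eta_*>0$, $\cP(\nu)$ has a simple eigenvalue $\lambda(\nu)$, belonging to $P_i$, with $\Re\lambda(\nu_*)=\ell_i(\eta_*)=S\eta_*$, $\lambda'(\nu_*)=-S$ and $\Re\lambda''(\nu_*)>0$.
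\end{itemize}
Two structural conditions give sharper conclusions.
\begin{itemize}
\item[($\mathrm M_j$)] $f_j$ is $C^1$ in $u_j$, and $\partial f_j/\partial u_j$ is dissipative and $O(|u|^{p-1})$.
\item[(KPP)] $\Omega$ is the cone and $P_j(\nu)=D_j\nu^2+C_j\nu+Q_j$, with $D_j,C_j$ real and diagonal and $Q_j$ irreducible with nonnegative off-diagonal entries. Also $B_{ji}\ge0$, $G_{ji}=0$, each $H_j\le0$ is diagonal, and $i\prec j$ only if $i$ feeds $j$.
\end{itemize}
Systems of type (KPP) allow arbitrary competition, so they need not be cooperative. For them (H3) is automatic, as is the gap condition in both theorems below; see section~\ref{sec:linear}.

\begin{thm}\label{thm:speed}
\begin{itemize}
\item[(i)] If $c>S$ and $(\mathrm{Gap}_c)$ holds, then $s_{sel}<c$ for every $u_0\in\X$. In particular $(\mathrm{Gap}_S)$ implies $s_{sel}\le S$, whatever the speeds of the irrelevant roots.
\item[(ii)] Assume $(\mathrm{Gap}_S)$ and either (N1) or (N2). Then $s_{sel}=S$ on a nonempty open set $\mathcal U\subset\X$. This set is dense if $(\mathrm M_i)$ holds and each $f_j$ depends only on $u_j$ and its ancestors. Under (KPP) it contains every datum whose $i$th block is nonzero.
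\end{itemize}
\end{thm}

\begin{thm}\label{thm:front}
Assume $(\mathrm{Gap}_S)$ and (N1). Write $\lambda_k+S\nu_k=\ii\omega_k$, and let $\psi_k$ be a left eigenvector of $\cP(\nu_k)$ for $\lambda_k$. There are eigenvectors $\phi_k$ of $P_l(\nu_k)$ such that the following holds for every $u_0\in\X$.
\begin{itemize}
\item[(i)] The limits
\[ a_k=\lim_{t\to\infty}\int_\R e^{-\lambda_kt-\nu_kx}\,\psi_k\cdot u(t,x)\,dx\]
exist, and $s_{sel}=S$ if and only if one of them is nonzero.
\item[(ii)] Suppose that $H_l$ does not depend on the descendants of $l$. Let $E(t,\xi)=\sum_ka_k\phi_ke^{\ii\omega_kt+\nu_k\xi}$. There are $0<r<\min\eta_k$, $b>\max\eta_k$ and $C,\gamma>0$ with
\be\label{eq:edge} |u_l(t,St+\xi)-E(t,\xi)|\le C\big(e^{-b\xi}+e^{-\gamma t-r\xi}\big),\qquad t\ge1,\ \xi\ge0 .\ee
If some $a_k\neq0$, then $\sup\{x:|u_l(t,x)|\ge\delta\}=St+O(1)$ as $t\to\infty$, for every small $\delta>0$.
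\item[(iii)] Suppose in addition that $(\mathrm M_l)$ holds, and let $f^0(u_l)$ be $f_l$ with all other blocks set to zero. Then $q_t=P_l(\partial_\xi)q+Sq_\xi+f^0(q)$ has exactly one bounded entire solution, with values in the $l$th factor of $\Omega$, for which $e^{b\xi}(q-E)$ is bounded in $L^2(\R)$ for $t\in\R$. It is steady or time periodic whenever $E$ is. Moreover $u_l(t,St+\xi)-q(t,\xi)\to0$ exponentially, uniformly on half lines $\xi\ge\xi_0$.
\end{itemize}
\end{thm}

The form of the nonlinearity in \eqref{eq:main} cannot be dropped. Consider real solutions of
\be\label{eq:feedback} u_t=\tfrac14u_{xx}+2u-u^3+v,\qquad v_t=v_{xx}-v-\e u^3 .\ee
For $\e=0$, the root $(\lambda,\nu)=(3,-2)$ is relevant and $S=3/2$. Theorem~\ref{thm:front} gives $s_{sel}=3/2$ whenever $\int e^{2x}v_0\,dx\ne0$.

\begin{thm}\label{thm:slow}
For every small $\e>0$ there is $\gamma>0$ such that all solutions of \eqref{eq:feedback} with data in $\X$ satisfy $s_{sel}\le\frac32-\gamma$.
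\end{thm}

We combine two known tools. One is the estimate in a single exponential weight, used for upper bounds in \cite{ce,esv}. It fails here because the windows need not overlap. The other is the contour argument of Briggs \cite{briggs}, see also \cite{hs}. Applied to the linearization, it detects irrelevant roots as well as relevant ones. We apply it instead to the linear response of one block to the \emph{nonlinear} solution of its ancestors. Because that solution saturates, its transform has poles only at steep modes, and this eliminates the irrelevant roots. Once the response is subtracted, what remains is steep enough for the weighted estimate.

Section~\ref{sec:prelims} contains the linear theory and this inductive step. Theorems~\ref{thm:speed} and \ref{thm:front} are proved in section~\ref{sec:proof}, and Theorem~\ref{thm:slow} in section~\ref{sec:slow}. Section~\ref{sec:discussion} gives examples and describes what remains open.

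\section{Preliminaries}\label{sec:prelims}

\subsection{The linearization about the zero state}\label{sec:linear}

By (H3), $\log\sup_\zeta|e^{tP_j(-\eta+\ii\zeta)}|=t\ell_j(\eta)+O(1)$ as $t\to\infty$. The three lines theorem therefore shows that $\ell_j$ is convex, and (H1) shows that it grows superlinearly. Hence $\eta_j^\pm(c)$ are continuous and monotone, with $\eta_j^-\to0$ and $\eta_j^+\to\infty$ as $c\to\infty$. It follows that $S$ is finite and that $(\mathrm{Gap}_c)$ persists when $c$ increases.

Fix $c>\max s_j$ and pass to the frame $\xi=x-ct$. Let
\[ L_j=P_j(\partial_\xi)+c\partial_\xi,\qquad R_j(\mu,\nu)=(\mu-c\nu-P_j(\nu))^{-1}.\]
By parabolicity, for each compact interval $J$ there is $\Lambda$ such that
\be\label{eq:res} |R_j(\mu,\nu)|\le C(1+|\nu|^2)^{-1}\quad\text{if }\eta\in J,\ \Re\mu\ge-1,\ |\mu|+|\nu|\ge\Lambda .\ee
A \emph{root} of block $j$ at $\mu$ is a pole $\nu$ of $R_j(\mu,\cdot)$. If $\Re\mu\ge0$, no root has its decay rate in $I_j(c)$. We call a root \emph{steep} if $\eta\ge\eta_j^+$ and \emph{shallow} otherwise. Roots keep their type as $\mu$ varies in the closed right half plane.

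\begin{lem}\label{lem:roots}
(a) Let $c\ge S$, $c>\max s_j$ and $\Re\mu\ge0$, and let $i$ feed $l$. If $\nu$ is a steep root of $i$ and a shallow root of $l$ at $\mu$, then $c=S$, $\Re\mu=0$, and $(\mu-c\nu,\nu)$ is a relevant root of speed $S$.

(b) Suppose that $i\prec l$ only if $i$ feeds $l$, and that $\ell_j(\eta)$ is an eigenvalue of $P_j(-\eta)$ for all $j$ and $\eta>0$. Then $\eta_i^+(c)\ge\eta_l^-(c)$ for $i\prec l$ and $c\ge S$. Thus $(\mathrm{Gap}_c)$ holds for $c>S$, and for $c=S$ if $\rho(S)>0$.
\end{lem}
\begin{proof}
(a) The double root has speed $s=c+\Re\mu/\eta\ge c$. The windows at speed $s$ contain those at speed $c$ and do not contain $\eta$. So $\eta_i^+(s)\le\eta\le\eta_l^-(s)$, the root is relevant, and $s\le S$.

(b) Otherwise, by continuity, $\eta_i^+(c')=\eta_l^-(c')=\eta$ for some $c'>S$. Then $(c'\eta,-\eta)$ is a relevant root of speed $c'$, which is impossible.
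\end{proof}

\begin{remark}\label{rem:kpp}
Assume (KPP). Let $z,z'$ be positive right and left Perron vectors of $P_j(-\eta)$, with Perron root $\ell$, and give the $n$th coordinate the weight $z'_n/z_n$. The symmetric part of $P_j(-\eta)-\ell$ then has nonnegative off-diagonal entries and annihilates $z$, so it is negative semidefinite. Replacing $-\eta$ by $-\eta+\ii\zeta$ adds $-\zeta^2D_j$ and an imaginary diagonal matrix. Hence (H3) holds, $\ell_j(\eta)=\ell$ is attained only at $\zeta=0$, and Lemma~\ref{lem:roots}(b) applies. Both (N1) and (N2) imply $\rho(S)>0$.
\end{remark}

\subsection{Weighted estimates}

Write $\|z\|_\eta=\|e^{\eta\xi}z\|_{L^2(\R)}$. Let $\D_\eta$ be the set of functions $z(t,\xi)$ with $e^{\gamma t}\|z(t)\|_\eta\in L^2(0,\infty)$ for some $\gamma>0$. We consider at once all solutions whose data lie in a given bounded subset of $\X$. All bounds and rates are uniform over this family, and $C,\gamma>0$ may change from line to line.

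For $0<t\le1$ the kernel of $e^{tL_j}$ is bounded by
\[ Ct^{-1/2m_j}\exp\big(-C^{-1}(|\xi|^{2m_j}/t)^{1/(2m_j-1)}\big),\]
see \cite{eidelman}. By Gronwall's inequality, the $L^2$ and $L^\infty$ norms of $e^{\eta\xi}u$ are therefore finite and grow at most exponentially, for every $\eta>0$.

\begin{lem}\label{lem:basic}
(a) Let $\eta\in I_j(c)$ and $z_t=L_jz+V(t,\xi)z+h$, with $V$ bounded and dissipative. Then, with $\gamma_0=c\eta-\ell_j(\eta)>0$,
\[ \|z(t)\|_\eta\le Ce^{-\gamma_0t}\|z(0)\|_\eta+C\int_0^te^{-\gamma_0(t-s)}\|h(s)\|_\eta\,ds .\]

(b) If $\log\chi(\xi)$ is Lipschitz and $z_t=L_jz+h$, then for $t\ge1$
\[ \|\chi z(t)\|_{L^\infty}^2\le C\int_{t-1}^t\big(\|\chi z\|_{L^2}^2+\|\chi h\|_{L^2}^2\big)ds .\]

(c) Let $0<r\le b$. If $z$ is bounded and $e^{\gamma t}\min\{e^{r\xi},e^{b\xi}\}z\in L^2((0,\infty)\times\R)$, then $z\in\D_\eta$ for $0<\eta\le r$.
\end{lem}
\begin{proof}
(a) This is the energy estimate for $e^{\eta\xi}z$, using Plancherel's theorem and (H3).

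(b) In the weight $\chi$, the operator $e^{tL_j}$ maps $L^2$ to $L^\infty$ with norm $O(t^{-1/4m_j})$, which is square integrable. Apply Duhamel's formula from a time $t'\in[t-1,t-\frac12]$ and average over $t'$.

(c) The region $\xi>0$ is immediate. For $-\delta t<\xi<0$ use $e^{\eta\xi}\le e^{b\delta t}e^{b\xi}$, with $\delta<\gamma/b$. For $\xi<-\delta t$ use the boundedness of $z$.
\end{proof}

Since $|f_j(u)|\le C\sum_{i\preceq j}|u_i|$, part (b) gives
\be\label{eq:pointwise} |u_j|\le Ce^{-\gamma t-\eta\xi}\quad\text{if } u_i\in\D_\eta\text{ for all } i\preceq j .\ee

\subsection{The response of a block to its ancestors}

In this subsection $c\ge S$ and $c>\max s_j$. We assume that, for some $\kappa\ge0$,
\be\label{eq:kappa}
\eta_i^++\kappa>\eta_l^-\ \text{ for all } i\prec l,\qquad |u|^{p-1}\le C_\e e^{\e t-\kappa\xi}\ \text{ for all }\e>0 .
\ee
Multiplication by $H_j(u)$ or $G_{ji}(u)$ then maps $\D_\eta$ to $\D_{\eta'}$ for $\eta\le\eta'\le\eta+\kappa$. We write $\hat z(\mu,\xi)$ for the Laplace transform in $t$, and $\tilde z(\mu,\nu)=\int e^{-\nu\xi}\hat z\,d\xi$. For functions of $\xi$ alone, a tilde denotes the spatial transform. We call block $j$ \emph{tame} if the following two properties hold.
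\begin{itemize}
\item[(T1)] $u_j\in\D_\eta$ for all $0<\eta<\rho_j$.
\item[(T2)] For $\Re\mu>0$, the function $\tilde u_j(\mu,\cdot)$ extends meromorphically to the strip $0<\eta<\rho_j+\kappa$. Each of its poles is a steep root of $j$ or of a block that feeds $j$.
\end{itemize}

Fix a block $l$ whose ancestors are all tame. Let $A$ be the set of these ancestors, $U=(u_i)_{i\in A}$, and $\rho_A=\min_{i\in A}\eta_i^+$, with $\rho_A=\infty$ if $A$ is empty. Let $F=BU=\sum_iB_{li}u_i$. The equations for $U$ give
\be\label{eq:F} \tilde F=BR_AM,\qquad R_A=(\mu-c\nu-\cP_A(\nu))^{-1},\qquad M=\tilde U_0+\tilde f_A ,\ee
where $\cP_A$ and $f_A$ are the parts of $\cP$ and $f$ indexed by $A$. The matrix $R_A$ also obeys \eqref{eq:res}. We have $f_A\in\D_\eta$ for $0<\eta<\rho_A+\kappa$. So for $\eta$ in any compact subinterval, $M$ is holomorphic and bounded on some half plane $\Re\mu>-\gamma$. By (T2), for $\Re\mu>0$ every pole of $\tilde F(\mu,\cdot)$ in that strip is a steep root of a block that feeds $l$.

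Suppose that $\rho_A\le\eta_l^-$. By \eqref{eq:kappa} we can choose $r<\rho_A$, as close to $\rho_A$ as we like, and $b\in I_l$ with $b<r+\kappa$. Let $\chi=\min\{e^{r\xi},e^{b\xi}\}$ and $Y=L^2(\chi^2d\xi)$. Then
\be\label{eq:HY} \|H_l(u)z\|_b\le C_\e e^{\e t}\|z\|_Y .\ee
The \emph{linear response} $w$ is the solution of $w_t=L_lw+F$ with $w(0)=0$.

\begin{lem}\label{lem:response}
Suppose either that $l$ receives no relevant root of speed $c$, and put $E=0$, or that $c=S$ and $l$ is the block in (N1). In the second case let $E$ be as in Theorem~\ref{thm:front}, with $a_k=\psi_k\cdot M(\ii\omega_k,\nu_k)$ and with $\phi_k$ defined below. Then $e^{\gamma t}(w-E)\in L^2(0,\infty;Y)$ for some $\gamma>0$. For $\Re\mu>0$, the function $\hat w(\mu,\cdot)$ is given by \eqref{eq:W}.
\end{lem}
\begin{proof}
For $\Re\mu>0$ choose $b'\in I_l$ with $b'\le b$, such that the line $\eta=b'$ contains no root of any block. Put
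\be\label{eq:W}
W(\mu)=\frac1{2\pi\ii}\int_{\eta=b'}e^{\nu\xi}R_l\tilde F\,d\nu+\sum_z\mathop{\rm Res}_{\nu=z}\,e^{\nu\xi}R_l\tilde F .
\ee
The sum runs over the steep roots $z$, with decay rate in $(r,b')$, of the blocks that feed $l$. By Lemma~\ref{lem:roots}(a), none of them is a root of $l$. Block $l$ has no roots in $I_l$, so Cauchy's theorem and \eqref{eq:res} show that $W$ does not depend on $b'$. The integral has finite norm $\|\cdot\|_{b'}$ by Plancherel's theorem, and the residues are exponential polynomials in $Y$. Thus $W(\mu)\in Y$.

For $|\mu|>\Lambda$ there are no roots with $r\le\eta\le b$. Shifting the line gives
\be\label{eq:large} W(\mu)=\frac1{2\pi\ii}\int_{\eta=r}e^{\nu\xi}R_l\tilde F\,d\nu,\qquad \|W(\mu)\|_Y\le C\|\hat F(\mu)\|_r .\ee
This formula is holomorphic for $|\mu|>\Lambda$, $\Re\mu>-\gamma$, and it equals $\hat w$ when $\Re\mu$ is large.

Now let $\Re\mu_0\ge0$, and choose $b'$ for $\mu_0$. Surround each steep root $z$ at $\mu_0$, as in \eqref{eq:W}, by a small circle that encloses no other root at $\mu_0$ of any block. For $\mu$ in a small disc about $\mu_0$, the line and the circles avoid all roots. The size of the disc depends only on the symbols and on the rate $\gamma$ for $M$. By \eqref{eq:F}, the line integral is holomorphic and bounded on this disc. If $z$ is not a root of $l$ at $\mu_0$, then for $\Re\mu>0$ the residues inside its circle add up to $\frac1{2\pi\ii}\oint e^{\nu\xi}R_l\tilde F\,d\nu$. This is also holomorphic and bounded on the disc.

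By Lemma~\ref{lem:roots}(a), the only other possibility is $(\mu_0,z)=(\ii\omega_k,\nu_k)$. Let $\mu_i(\nu)$ and $\mu_l(\nu)$ be the eigenvalues of $P_i(\nu)+S\nu$ and $P_l(\nu)+S\nu$ through this point. Near it,
\[ R_l\tilde F=\frac{\Phi(\mu,\nu)}{(\mu-\mu_i(\nu))(\mu-\mu_l(\nu))},\qquad \Phi(\ii\omega_k,\nu_k)=a_k\,\Pi Bg,\]
with $\Phi$ holomorphic. Here $\Pi$ is the spectral projection of $P_l(\nu_k)$ for $\lambda_k$, and $g$ is the eigenvector of $\cP_A(\nu_k)$ with $\psi_k\cdot g=1$. Note that $\psi_k$ is supported on $i$ and its ancestors. We have $\Pi Bg\ne0$, since otherwise $g$ would extend to a second eigenvector of $\cP(\nu_k)$.

For $\Re\mu>0$, the steep roots inside the circle are the zeros of $\mu-\mu_i(\nu)$. Replacing the factor $\mu-\mu_l(\nu)$ by $\mu_i(\nu)-\mu_l(\nu)$ does not change the residues at these zeros. It leaves exactly one other pole, which is simple and lies at $\nu_k$. So the residues add up to
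\[ \frac1{2\pi\ii}\oint\frac{e^{\nu\xi}\,\Phi(\mu,\nu)\,d\nu}{(\mu-\mu_i(\nu))(\mu_i(\nu)-\mu_l(\nu))}
+\frac{e^{\nu_k\xi}\,\Phi(\mu,\nu_k)}{(\mu-\ii\omega_k)(\mu_l'(\nu_k)-\mu_i'(\nu_k))}.\]
The first term is holomorphic on the disc. The second has a simple pole at $\ii\omega_k$ with residue $a_k\phi_ke^{\nu_k\xi}$, where
\[ \phi_k=\Pi Bg/(\mu_l'(\nu_k)-\mu_i'(\nu_k))\ne0 .\]

These local continuations agree on overlaps, by the identity theorem. Hence $W-\hat E$ is holomorphic on a half plane $\Re\mu>-\gamma$ and bounded on its bounded subsets. By \eqref{eq:large} and $F\in\D_r$, it lies in the $Y$-valued Hardy space $H^2$ of that half plane. The Paley-Wiener theorem and uniqueness of the Laplace transform complete the proof.
\end{proof}

The remainder $y=u_l-w$ satisfies
\be\label{eq:y} y_t=L_ly+H_l(u)y+H_l(u)w+\sum_{i\prec l}G_{li}(u)u_i,\qquad y(0)=u_l(0),\ee
and the last sum lies in $\D_b$.

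\begin{lem}\label{lem:step}
Assume \eqref{eq:kappa}, and let the ancestors of $l$ be tame. Then $l$ is tame if it receives no relevant root of speed $c$. It is also tame if $c=S$, $l$ is the block in (N1), and all $a_k$ vanish.
\end{lem}
\begin{proof}
Once (T1) is known, the identity
\be\label{eq:ul} \tilde u_l=R_l\big(\tilde F+\tilde u_{l,0}+\tilde f_l\big)\ee
provides the extension required in (T2). It then suffices to show that a shallow root of $l$ is not a pole of $\tilde u_l$ unless it is a pole of $\tilde F$.

Suppose first that $\rho_A>\eta_l^-$. For $\eta\in I_l$ with $\eta<\rho_A$, Lemma~\ref{lem:basic}(a) gives $u_l\in\D_\eta$. These $\eta$ approach $\rho_l$, so Lemma~\ref{lem:basic}(c) gives (T1). There are no poles with $\eta<\rho_l$, and $\rho_l>\eta_l^-$. This proves (T2).

Suppose now that $\rho_A\le\eta_l^-$, so that $\rho_l=\rho_A$. Lemma~\ref{lem:response} holds with $E=0$, and \eqref{eq:HY} gives $H_l(u)w\in\D_b$. By \eqref{eq:y} and Lemma~\ref{lem:basic}(a), $y\in\D_b$. Lemma~\ref{lem:basic}(c), applied to $u_l=w+y$, gives $u_l\in\D_\eta$ for $0<\eta\le r$. This proves (T1), because $r$ can be taken arbitrarily close to $\rho_A$.

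Fix $\Re\mu>0$. The part $\xi<0$ contributes to $\tilde u_l$ a function that is holomorphic for $\eta>0$. On $\xi>0$ we have $\hat u_l=\hat y+W(\mu)$. By \eqref{eq:W}, this is a function with finite norm $\|\cdot\|_{b'}$ plus exponential polynomials whose exponents are poles of $\tilde F$. So in the strip $0<\eta<b'$ every pole of $\tilde u_l$ is a pole of $\tilde F$. Since $b'>\eta_l^-$, (T2) follows.
\end{proof}

\section{Spreading from steep initial data: the proofs of Theorems~\ref{thm:speed} and \ref{thm:front}}\label{sec:proof}

\subsection{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(i)]
If $c>S$ and \eqref{eq:kappa} holds, then Lemma~\ref{lem:step} and induction along $\prec$ show that every block is tame. By \eqref{eq:pointwise},
\be\label{eq:Dc} |u_j(t,x)|\le Ce^{-\gamma t-\eta(x-ct)}\quad\text{for all $j$ and } 0<\eta<\rho_j(c),\ee
with $C,\gamma$ depending on $\eta$ and $c$. For large $c$, \eqref{eq:kappa} holds with $\kappa=0$, and so \eqref{eq:Dc} holds.

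Let $c_1>S$ satisfy the gap condition. Let $c_0\ge c_1$ be the smallest number such that \eqref{eq:Dc} holds for all $c>c_0$. Since $(\mathrm{Gap}_{c_0})$ holds, there is $0<r_0<\rho(c_0)$ such that $\kappa=(p-1)r_0$ satisfies the first part of \eqref{eq:kappa} at $c_0$. Letting $c\downarrow c_0$ in \eqref{eq:Dc} gives
\[ |u|\le C_\e e^{\e t-r_0(x-c_0t)}\quad\text{for every }\e>0,\]
which is the second part. Hence \eqref{eq:Dc} holds at $c_0$. The factor $e^{-\gamma t}$ and the continuity of the windows now show that \eqref{eq:kappa} holds, with the same $\kappa$, for $c$ slightly below $c_0$. This is a contradiction unless $c_0=c_1$. So \eqref{eq:Dc} holds at $c_1$, and $s_{sel}<c_1$.
\end{proof}

For the rest of this section we assume $(\mathrm{Gap}_S)$ and either (N1) or (N2). Letting $c\downarrow S$ as above, we obtain $0<r_0<\rho(S)$ such that \eqref{eq:kappa} holds for all $c\ge S$ with $\kappa=(p-1)r_0$. These two numbers do not depend on the data.

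\subsection{The anomalous front}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
We work in the frame $c=S$. By Lemma~\ref{lem:step}, every block other than $l$ and its descendants is tame. Let $u'$ denote the collection of these blocks, so that $|u'|\le Ce^{-\gamma t-r_0\xi}$. We have $\rho_A\le\eta_k\le\eta_l^-$. Choose $r\ge r_0$ and $b$ as in Lemma~\ref{lem:response}.

(i) The time derivative of $\int e^{-\lambda_kt-\nu_kx}\psi_k\cdot u\,dx$ is $\int e^{-\lambda_kt-\nu_kx}\psi_k\cdot f(u)\,dx$. So the limit $a_k$ exists and equals $\psi_k\cdot M(\ii\omega_k,\nu_k)$. If all $a_k$ vanish, Lemma~\ref{lem:step} shows that $l$ and then its descendants are tame. In that case \eqref{eq:Dc} holds at $S$, and $s_{sel}<S$.

In general, write $u_l=E+w^\flat+y$ with $w^\flat=w-E$. Since $E_t=L_lE$, Lemmas~\ref{lem:response} and \ref{lem:basic}(b) give $|w^\flat|\le Ce^{-\gamma t}/\chi$ for $t\ge1$. The function $E$ is bounded in $Y$. So \eqref{eq:HY}, \eqref{eq:y} and Lemma~\ref{lem:basic}(a),(b) give $|y|\le C_\e e^{\e t-b\xi}$.

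Suppose that some $a_k\ne0$, and let $\bar\eta=\max\eta_k<b$. The functions $\phi_ke^{\nu_k\xi}$ are linearly independent on $[0,1]$. Hence there is $\delta_0>0$ such that
\be\label{eq:Elow} \max_{\xi_0\le\xi\le\xi_0+1}|E(t,\xi)|\ge\delta_0e^{-\bar\eta\xi_0}\quad\text{for all $t$ and }\xi_0\ge0 .\ee
Take $\xi_0=\sigma t$, with $0<\sigma<\gamma/\bar\eta$, and take $\e<(b-\bar\eta)\sigma$. For large $t$, both $w^\flat$ and $y$ are negligible in comparison with \eqref{eq:Elow}. So $\sup_{\xi\ge0}|u_l|\ge\frac12\delta_0e^{-\bar\eta\sigma t}$. As $\sigma$ is arbitrarily small, $s_{sel}<S$ is impossible.

(ii) Now $|H_l(u)|\le C(|u_l|+|u'|)^{p-1}$. Since $u$ is bounded and $p\ge2$, we get $|H_l(u)|\le C(|y|+e^{-\kappa\xi})$ for $\xi\ge0$ and $t\ge1$. Splitting the line at $\xi_1>0$ and using $b<r+\kappa$, we find
\[ \|H_l(u)E\|_b\le Ce^{-r\xi_1}\|y\|_b+C(\xi_1).\]
The other source terms in \eqref{eq:y} lie in $\D_b$. For large $\xi_1$ the first term on the right is absorbed in Lemma~\ref{lem:basic}(a), so $\|y\|_b$ is bounded. Lemma~\ref{lem:basic}(b) gives $|y|\le Ce^{-b\xi}$, and this proves \eqref{eq:edge}.

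In particular $|u_l|\le Ce^{-r\xi}$, which bounds the invasion point from above. For the lower bound, fix $\xi_0$ so large that $Ce^{-b\xi_0}\le\frac14\delta_0e^{-\bar\eta\xi_0}$. By \eqref{eq:edge} and \eqref{eq:Elow}, at every large time $|u_l|\ge\frac12\delta_0e^{-\bar\eta\xi_0}$ somewhere in $[\xi_0,\xi_0+1]$.

(iii) Choose $t_n\to\infty$ with $e^{\ii\omega_kt_n}\to1$ for all $k$. By parabolic regularity, a subsequence of $u_l(t+t_n,\xi)$ converges locally uniformly to a function $q$. Since $u'\to0$, the limit solves the stated equation. The bounds in (ii) pass to the limit, so $\|q-E\|_b\le C$ and $|q|\le Ce^{-r\xi}$. By $(\mathrm M_l)$, the difference of two such solutions satisfies $z_t=L_lz+Vz$ with $V$ dissipative. It is bounded in $\|\cdot\|_b$ for $t\in\R$, so it vanishes by Lemma~\ref{lem:basic}(a). This proves uniqueness, and hence also that $q$ inherits the periods of $E$.

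Finally, $z=u_l-q-w^\flat$ satisfies
\[ z_t=L_lz+Vz+Vw^\flat+\big(f_l(u)-f^0(u_l)\big),\]
where $V=\int_0^1Df^0(q+\theta(u_l-q))\,d\theta$ is dissipative and $|V|\le C\min\{1,e^{-\kappa\xi}\}$. Thus $Vw^\flat\in\D_b$. The last bracket is bounded by
\[ \sum_i|G_{li}(u)u_i|+C\min\{|u'|,1,e^{-\kappa\xi}\}\,|u_l| .\]
For $\xi>0$ the second term is at most $Ce^{-\theta\gamma t-(r+(1-\theta)\kappa)\xi}$, for any $\theta\in(0,1)$. For $\xi<0$ it is at most $C|u'|$. Taking $\theta$ small shows that the bracket lies in $\D_b$. Lemma~\ref{lem:basic}(a),(b) now give $|u_l-q|\le Ce^{-\gamma t}/\chi$.
\end{proof}

\subsection{The amplitude does not vanish}

\begin{lem}\label{lem:amp}
Fix a frame $c\ge S$, with $c>\max s_j$, in which $i$ and its ancestors are tame for all data. Let $\lambda$ be a simple eigenvalue of $P_i(\nu)$ that is not an eigenvalue of any ancestor block. Let $\psi$ be the corresponding left eigenvector of $\cP(\nu)$ that is supported on $i$ and its ancestors. Assume that $\Re\lambda\ge c\eta$ and $\eta_i^+\le\eta<\rho_i+\kappa$, and put
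\be\label{eq:a} a(u_0)=\lim_{t\to\infty}\int e^{-\lambda t-\nu x}\psi\cdot u\,dx
=\psi\cdot\tilde u_0(\nu)+\int_0^\infty\!\!\int e^{-\lambda t-\nu x}\psi\cdot f(u)\,dx\,dt .\ee
Then $\mathcal U=\{a\ne0\}$ is open and nonempty. It is dense under the density hypothesis of Theorem~\ref{thm:speed}(ii). Under (KPP), if $(\lambda,\nu)=(\ell_i(\eta),-\eta)$ and $\eta<\rho_j$ for all $j\prec i$, it contains all data whose $i$th block is nonzero.
\end{lem}
\begin{proof}
By \eqref{eq:pointwise} and \eqref{eq:kappa}, the integral in \eqref{eq:a} is dominated uniformly on bounded sets of data. So $a$ is continuous and $\mathcal U$ is open.

The $i$th block $\psi_i$ of $\psi$ is a left eigenvector of $P_i(\nu)$. Choose a bounded, compactly supported, $\Omega$-valued function $\varphi$, living in block $i$, with $\psi_i\cdot\tilde\varphi(\nu)\ne0$. Let $z$ solve
\[ z_t=L_iz+Vz,\qquad z(0)=\varphi(\cdot-n),\]
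where $V$ is dissipative and $|V|\le C_\e\min\{1,e^{\e t-\kappa\xi}\}$ uniformly in $n$. Choose $\eta'\in I_i$ with $\eta'<\eta<\eta'+\kappa$. Lemma~\ref{lem:basic}(a) gives $\|z(t)\|_{\eta'}\le Ce^{\eta'n-\gamma_0t}$. By the Cauchy-Schwarz inequality, $\int e^{\eta\xi}|Vz|\,d\xi\le C_\e e^{\e t}\|z\|_{\eta'}$. Hence
\be\label{eq:bump} \lim_{t\to\infty}\int e^{-\lambda t-\nu x}\psi_i\cdot z\,dx=e^{-\nu n}\,\psi_i\cdot\tilde\varphi(\nu)+O(e^{\eta'n}).\ee
Since $|e^{-\nu n}|=e^{\eta n}$, this is nonzero for large $n$.

The data $u_0^n=u_0+e^{-n^2}\varphi(\cdot-n)$ converge to $u_0$ in $\X$, so \eqref{eq:kappa} is uniform in $n$. If $u_0=0$, the ancestors of $i$ vanish identically, and the $i$th block is $e^{-n^2}z$ with $V=H_i(u)$. Thus $u_0^n\in\mathcal U$ for large $n$.

Under the density hypothesis, the solutions with data $u_0^n$ and $u_0$ agree on the ancestors of $i$. Their $i$th blocks differ by $e^{-n^2}z$, where $V$ is an average of $\partial f_i/\partial u_i$. Hence $a(u_0^n)\ne a(u_0)$ for large $n$, and $\mathcal U$ is dense.

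Under (KPP) we may take $\psi_i>0$. The ancestors of $i$ contribute nothing to the limit in \eqref{eq:a}, by \eqref{eq:pointwise} and $\eta<\rho_j$. Regard $V=H_i(u)$ as a given coefficient. Then $u_i$ is a nonnegative super-solution of the linear cooperative system $z_t=L_iz+Vz$, and it is positive at $t=1$. It therefore dominates a positive multiple of the solution $z$ started from $\varphi(\cdot-n)$ at $t=1$. Now \eqref{eq:bump}, with $n$ large, gives $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(ii)]
In case (N1), apply Lemma~\ref{lem:amp} with $c=S$ to one of the roots $(\lambda_k,\nu_k)$, and use Theorem~\ref{thm:front}(i). Under (KPP), Lemma~\ref{lem:roots}(b) gives $\eta_k=\eta_i^+=\eta_l^-$. By Remark~\ref{rem:kpp}, $\nu_k$ is real and $\lambda_k=\ell_i(\eta_k)$. For $j\prec i$ the same lemma gives $\eta_j^+\ge\eta_k$. Equality would make $\lambda_k$ an eigenvalue of a third block, which (N1) excludes. So the last part of Lemma~\ref{lem:amp} applies.

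In case (N2), convexity gives $\eta_i^\pm(S)=\eta_*$, and so $\eta_*<\rho_i(S)+\kappa$. Let $\nu_\tau=\nu_*-\tau$. Choose $\tau_0>0$ so small that $\eta_*+\tau_0<\rho_i(S)+\kappa$, that $\lambda(\nu_\tau)$ remains simple, and that
\[ \Re\lambda(\nu_\tau)>S(\eta_*+\tau)\quad\text{for } 0<|\tau|\le\tau_0 .\]
For such $\tau$, and for $c>S$ close to $S$, the point $\nu_\tau$ is a root of block $i$ at a value of $\mu$ with $\Re\mu>0$. It is steep if $\tau>0$ and shallow if $\tau<0$. Let $a_\tau$ be the right hand side of \eqref{eq:a} at $\nu_\tau$, with $\psi$ chosen analytically. It is real analytic in $\tau$ for $0<|\tau|\le\tau_0$. Multiplying the transformed equations by $\psi$ gives
\[ \psi\cdot(\tilde u_0+\tilde f)=(\mu-c\nu-\lambda(\nu))\,\psi\cdot\tilde u .\]
By (T2), $\psi\cdot\tilde u$ has no pole at the shallow root. So $a_\tau=0$ for $\tau<0$. For the Fisher-KPP equation, a relation of this kind is the starting point of \cite{bbd}.

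Suppose that $s_{sel}<S$. Interpolating the corresponding bound with \eqref{eq:Dc} for $c\downarrow S$ shows that \eqref{eq:Dc} also holds at $c=S$. The integral in \eqref{eq:a} then converges in a neighborhood of $\tau=0$. So $a_\tau$ is analytic there as well, and $a_{\tau_0}=0$. Thus $a_{\tau_0}\ne0$ implies $s_{sel}=S$, and we apply Lemma~\ref{lem:amp} to $\nu_{\tau_0}$. Under (KPP) we see as before that $\nu_*$ is real and $\eta_*<\rho_j(S)$ for $j\prec i$. So the last part of the lemma applies if $\tau_0$ is small.
\end{proof}

\section{Weak feedback: the proof of Theorem~\ref{thm:slow}}\label{sec:slow}

\begin{proof}
Let $0<\e<\frac12$. The maximum principle, applied to each equation, shows that solutions are bounded. It also shows that $\bar u=\limsup_{t\to\infty}\|u\|_{L^\infty}$ satisfies $\bar u^3\le2\bar u+\e\bar u^3$. After a shift in time we may therefore assume that $|u|\le2$.

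Let $\xi=x-\frac32t$ and $|z|_\eta=\sup_\xi e^{\eta\xi}|z|$, and put
\[ L_u=\tfrac14\partial_\xi^2+\tfrac32\partial_\xi+2,\qquad L_v=\partial_\xi^2+\tfrac32\partial_\xi-1,\qquad Kz(\xi)=\frac23\int_\xi^\infty\sinh\big(2(\xi'-\xi)\big)z(\xi')\,d\xi' .\]
Define $y=u-Kv$ and $a(t)=\int e^{2\xi}v\,d\xi$. Since $(L_v-L_u)K$ is the identity,
\be\label{eq:red} y_t=L_uy-u^3+\e K(u^3),\qquad v_t=L_vv-\e u^3,\qquad a'=-\e\int e^{2\xi}u^3\,d\xi .\ee
We have $|Kz|_3\le C|z|_3$. Also $Kv-\frac a3e^{-2\xi}$ is the convolution of $v$ with $-\frac13e^{-2|\xi|}$, so
\[ |Kv-\tfrac a3e^{-2\xi}|_{3/2}\le C|v|_{3/2}.\]
By the maximum principle, $L_u$ plus any nonpositive potential contracts $|\cdot|_3$ at rate $\frac14$. Likewise $L_v$ contracts $|\cdot|_{3/2}$ at rate $1$.

For a constant $\Lambda\ge1$ let
\[ Z(t)=\max\big\{|y|_3^{1/3},\ \Lambda|v|_{3/2}^{2/3},\ \Lambda|a|^{1/2}\big\}.\]
Translating the solution to the right by $h$ multiplies $Z$ by $e^h$. We claim that there are $\Lambda$ and $T$ such that, for small $\e$,
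\be\label{eq:claim} Z(t)\le2Z(0)\ \text{ on }[0,T],\qquad Z(T)\le(1-\e)^{1/2}Z(0).\ee
By translation we may assume that $Z(0)=1$.

As long as $Z\le2$, we have $|u|\le C\min\{1,e^{-3\xi/2}\}$ with an absolute constant. Hence $|u^3|_3$, $|u^3|_{3/2}$ and $\int e^{2\xi}|u|^3$ are bounded, and $|u^2Kv|_3\le C\Lambda^{-3/2}$. Fix $\Lambda$ so that this last quantity is at most $\frac1{32}$. Writing $u^3=u^2y+u^2Kv$ in \eqref{eq:red}, we obtain
\[ |y|_3\le e^{-t/4}+\tfrac18+C\e,\qquad |v|_{3/2}\le\Lambda^{-3/2}e^{-t}+C\e,\qquad |a(t)-a(0)|\le C\e t .\]
Take $T$ large and then $\e$ small. Then $Z<2$ on $[0,T]$, and the first two entries of $Z(T)$ are at most $\frac23$. The third is also at most $\frac23$ if $\Lambda|a(0)|^{1/2}\le\frac12$.

Otherwise we may assume, by odd symmetry, that $a_0=a(0)$ lies in $[\frac14\Lambda^{-2},\Lambda^{-2}]$. The speed $\frac32$ exceeds the minimal speed $\sqrt2$ of the uncoupled $u$ equation. So there is a positive bounded front $q$ with $L_uq=q^3$ and $q=\frac{a_0}3e^{-2\xi}+O(e^{-4\xi})$ as $\xi\to\infty$; see \cite{aw}. Put $z=y-q+\frac{a_0}3e^{-2\xi}$ and $V=u^2+uq+q^2$. Then $0\le V\le C\min\{1,e^{-3\xi}\}$, and
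\[ z_t=L_uz-Vz-V\big(Kv-\tfrac{a_0}3e^{-2\xi}\big)+\e K(u^3).\]
Hence $|z|_3\le C\theta$, where $\theta=e^{-t/4}+\e(1+t)$. It follows that $|u-q|\le C\theta\max\{1,e^{-3\xi}\}$. We also have $|u-q|\le C$. The geometric mean of these two bounds gives
\[ \int e^{2\xi}|u^3-q^3|\,d\xi\le C\theta^{1/2}.\]
On the other hand $\int e^{2\xi}q^3\,d\xi\ge\delta_1>0$, uniformly in $a_0$. Therefore
\[ a(T)\le a_0-\e\big(\delta_1T-C-C\e^{1/2}(1+T)^{3/2}\big),\]
with $C$ independent of $T$ and $\e$. For $T$ large and then $\e$ small, this gives $0<a(T)\le a_0-\e\le(1-\e)a_0$. So \eqref{eq:claim} holds.

Iterating \eqref{eq:claim} gives $Z(t)\le Ce^{-\gamma t}$, with $\gamma=|\log(1-\e)|/(2T)$. By translation, $|u|+|v|\le CZ^{3/2}e^{-3\xi/2}$. Hence $s_{sel}\le\frac32-\gamma$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For \eqref{eq:holzer}, the double root has $\eta^2=(\alpha-1)/(1-d)$. It is relevant exactly when $1<\eta<\sqrt{\alpha/d}$, which is region IV of \cite{holzer16}. Theorem~\ref{thm:front} recovers the speed found there and gives convergence to a traveling front with no logarithmic shift, in agreement with \cite{bm}. The same conclusions hold after adding competition terms $-c_1uv$ and $-c_2uv$, with $c_1,c_2\ge0$, to the two equations. This destroys the cooperative structure.

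An example with an oscillatory leading edge is
\[ u_t=2u_{xx}+16u-u^3+\beta v,\qquad v_t=-(1+\partial_x^2)^2v+v-v^3,\qquad\beta\ne0 .\]
Here $v$ is bounded by uniformly local energy estimates \cite{ms}, and $u$ by the maximum principle. We have $\ell_u=2\eta^2+16$ and $\ell_v=1+4\eta^2+8\eta^4$, so $s_u=8\sqrt2\approx11.3$ and $s_v<5$. The double roots solve $\nu^4+4\nu^2+16=0$. Those with $\eta>0$ are $\nu=-1\pm\ii\sqrt3$, and their speed is $12$. At this speed $I_u=(2,4)$ and $0.9<\eta_v^+<1$. So the roots are relevant, and the gap condition holds with $p=3$. For an open and dense set of data, the $u$ component therefore converges to a front of speed $12$ that is time periodic with frequency $8\sqrt3$. The curves $\ell_u$ and $\ell_v$ cross at the larger speed $37/\sqrt5\approx16.5$. Thus the rule that is correct for \eqref{eq:holzer}, intersecting the two envelope velocities, gives the wrong answer here.

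The gap condition cannot be omitted. Faye, Holzer and Scheel \cite[Theorem 1]{fhs} consider
\[ u_t=du_{xx}+(\alpha-6v^2)u-u^3+2\beta v^2,\qquad v_t=4v_{xx}+v-3v^3,\qquad \beta\neq0 .\]
For an open set of $(d,\alpha)$, they prove that step-like data spread at the speed
\[ d\sqrt{\tfrac{\alpha-2}{2-d}}+\alpha\sqrt{\tfrac{2-d}{\alpha-2}}>\max\{4,2\sqrt{d\alpha}\}.\]
This system has the form \eqref{eq:main} with $B=0$ and $p=2$, and the right hand side is $S$. The left hand side is the speed at which $2\eta_v^+=\eta_u^-$. It is thus exactly the threshold of $(\mathrm{Gap}_c)$, and the bound in Theorem~\ref{thm:speed}(i) is attained.

Several questions remain. When $(\mathrm{Gap}_S)$ fails we obtain only an upper bound, and the exact speed should then involve resonances of higher order. In case (N2), and in case (N1) when $H_l$ depends on descendants of $l$, we identify $s_{sel}$ but do not locate a level set. For general couplings we do not know whether $\mathcal U$ is dense. Our results concern the leading front. In a skew product they apply to each block together with its ancestors, but with competition the slower fronts are not described. Finally, in Theorem~\ref{thm:slow} the front itself drives the resonant amplitude to zero. This is consistent with the observation in \cite[Section 3]{hs} that boundary conditions can remove poles of this kind. A theory for general nonlinearities will have to use information about the front in addition to the dispersion relation.

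\end{document}
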